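\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mK}{\overline{K}}
\newcommand{\HFh}{\widehat{HF}}
\newcommand{\HFr}{HF_{\mathrm{red}}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{A note on correction terms and chirally cosmetic surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cosmetic surgery, correction term, Dedekind sum}
\subjclass[2020]{Primary 57K10, Secondary 57K18, 57K30}

\begin{abstract}
Let $K$ be a nontrivial knot such that $\nu^+$ vanishes on $K$ or on its mirror image. We prove that if a positive and a negative surgery on $K$ are homeomorphic, with no condition on orientations, then the two slopes are $r$ and $-r$. For an arbitrary nontrivial knot the same holds whenever one of the slopes is an integer. As an application, the unoriented homeomorphism type of a surgery determines the absolute value of its slope for every alternating knot other than the $(2,n)$-torus knots. It determines the slope itself if moreover the signature is nonzero, and also for every nontrivial positive knot that is not an L-space knot.
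\end{abstract}
\maketitle

\section{Introduction}

For a knot $K$ in $S^3$, let $S^3_r(K)$ be the oriented manifold given by \emph{Dehn surgery} of slope $r$. We use $\cong$ for orientation-preserving homeomorphism. A pair of distinct slopes $r,r'$ is \emph{purely cosmetic} if $S^3_r(K)\cong S^3_{r'}(K)$, and \emph{chirally cosmetic} if $S^3_r(K)\cong -S^3_{r'}(K)$. Gordon \cite{Gordon} conjectured that a nontrivial knot has no purely cosmetic pair. Obstructions were found in the Alexander polynomial \cite{BL}, the Jones polynomial \cite{IW} and Floer homology \cite{NiWu,Hanselman,DLME}, and a recent preprint \cite{OpenAI} proves the conjecture.

Chirally cosmetic pairs do exist. An amphicheiral knot has the pairs $\pm r$, and the $(2,n)$-torus knots have pairs of the same sign \cite{Mathieu,Rong}. It was conjectured that no other knot has any \cite{ItoCable,IIS2}, \cite[Problem 1.12(d)]{K3}, but Ren \cite{Ren} has constructed chiral knots for which the slopes $\pm1/q$ are chirally cosmetic. His examples leave open the part of the conjecture that concerns slopes, namely that \emph{a chirally cosmetic pair on a nontrivial knot other than a $(2,n)$-torus knot has the form $\pm r$}. We call this the \emph{slope problem}. Ozsv\'ath and Szab\'o \cite{OSrational} showed that two homeomorphic surgeries have slopes of opposite signs unless they are L-spaces. So, away from L-space knots, the problem is whether opposite signs force opposite slopes.

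Our main result answers this for a large class of knots, with no restriction on the slopes. Write $\mK$ for the mirror image of $K$.

\begin{theorem}\label{main}
Let $K$ be a nontrivial knot with $\nu^+(K)=0$ or $\nu^+(\mK)=0$. If $S^3_r(K)\cong -S^3_{r'}(K)$ and $r>0>r'$, then $r=-r'$.
\end{theorem}

Here $\nu^+$ is the concordance invariant of Hom and Wu \cite{HomWu}. The hypothesis holds for all quasi-alternating knots, positive knots, L-space knots, slice knots and knots of unknotting number one. For many slopes it can be dropped altogether.

\begin{theorem}\label{allknots}
Let $K$ be any nontrivial knot, and suppose that $S^3_r(K)\cong -S^3_{r'}(K)$ with $r>0>r'$. Then $r=-r'$ in each of the following cases:
\begin{itemize}
\item[(a)] one of $r,r'$ is an integer;
\item[(b)] both slopes have denominator at most $5$;
\item[(c)] both slopes have absolute value at most $1$.
\end{itemize}
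\end{theorem}

Earlier results on chirally cosmetic surgery treat particular families. These include alternating knots of genus one \cite{IIS1}, cable knots \cite{ItoCable}, special alternating knots with many twist regions \cite{ItoSA}, and hyperbolic knots with at most $15$ crossings \cite{FPS}. The closest work is that of Varvarezos \cite{Var}, who studied slopes of opposite signs by Heegaard Floer homology and excluded them for L-space knots, among other families.

Let $\tau$ be the Ozsv\'ath--Szab\'o concordance invariant. Let $v_3$ be the finite type invariant of order $3$, which by \cite{IW} is given in terms of the Jones polynomial by $v_3(K)=-\frac1{36}(V_K'''(1)+3V_K''(1))$. Theorem \ref{main} has the following consequence, in which orientations are disregarded.

\begin{corollary}\label{unoriented}
Let $K$ be a nontrivial knot with $\nu^+(K)=0$ or $\nu^+(\mK)=0$, such that neither $K$ nor $\mK$ is an L-space knot. If surgeries on $K$ along distinct slopes $r,r'$ are homeomorphic, then $r=-r'$ and $\tau(K)=v_3(K)=0$.
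\end{corollary}

In particular the slope problem is solved for all alternating knots (Corollary \ref{alternating}).

\begin{remark}\label{short}
We do not solve the slope problem in full. Pairs of the same sign on L-space knots are not considered here. For opposite signs, Theorem \ref{technical} shows that a counterexample must have both $\nu^+(K)>0$ and $\nu^+(\mK)>0$, and that all the groups $M_k(K)$ defined in Section \ref{sec:formulae} must be supported in even degree. We know of no knot with both properties, but we cannot prove that there is none.
\end{remark}

The proof plays two inequalities for Dedekind sums against each other. Suppose that the slopes are $p/q$ and $-p/q'$ with $q>q'$. The dimension of reduced Floer homology gives $s(q,p)>s(q',p)$. The new ingredient is Proposition \ref{lens}, which says that the individual correction terms give $s(q,p)\le s(q',p)$. To prove it we take a second difference of the correction terms, and find that a certain set of integers is an arithmetic progression. Weighing reduced Floer homology against the sum of the correction terms is an idea of Ni and Wu \cite{NiWu}. The relation between the Casson--Walker invariant and chirally cosmetic slopes is due to Ichihara, Ito and Saito \cite{IIS1}, and the comparison of the ranks of $\HFh$ goes back to \cite{OSrational,IIS2,Var}.

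Section \ref{sec:formulae} collects the facts we need about Dedekind sums and surgery formulae. Section \ref{sec:lens} proves Proposition \ref{lens}, and Section \ref{sec:proof} deduces the results stated above. Sections \ref{sec:alt} and \ref{sec:pos} apply them to alternating knots, positive knots and Whitehead doubles.

\section{Dedekind sums and surgery formulae}\label{sec:formulae}

Put $(\!(x)\!)=x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$, and $(\!(x)\!)=0$ for $x\in\Z$. For integers $x,y$ coprime to $n>0$, the \emph{Dedekind sums} are
$$s(x,y;n)=\sum_{k \bmod n}\Big(\!\!\Big(\frac{xk}{n}\Big)\!\!\Big)\Big(\!\!\Big(\frac{yk}{n}\Big)\!\!\Big),\qquad s(x,n)=s(x,1;n).$$
The sum $s(x,y;n)$ is symmetric in $x$ and $y$ and odd in each of them. It is unchanged when both are multiplied by the same unit modulo $n$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{dedbound}
|12\,s(x,y;n)|\le 12\,s(1,n)=\frac{(n-1)(n-2)}{n}.
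\end{equation}
For pairwise coprime positive integers $x,y,n$, Rademacher's reciprocity law \cite{Rademacher} reads
\begin{equation}\label{recip}
12\big(s(x,y;n)+s(y,n;x)+s(n,x;y)\big)=\frac{x^2+y^2+n^2}{xyn}-3.
\end{equation}
The case $y=1$ is the classical law of Dedekind.

\medskip
Floer homology is taken with coefficients in $\Z/2$. Let $C=CFK^\infty(K)$. For $k\ge0$ the projection
$$v_k\colon A_k^+=C\{i\ge0\text{ or }j\ge k\}\longrightarrow C\{i\ge0\}$$
is surjective on homology. The group $H_*(A_k^+)$ is the sum of a tower and a finite-dimensional reduced part, and on the tower $v_k$ is multiplication by $U^{h_k}$. The integers $h_k=h_k(K)$, denoted $V_k$ in \cite{NiWu}, form a non-increasing sequence that is eventually zero. By definition $\nu^+(K)$ is the least $k\ge0$ with $h_k(K)=0$. Set
$$M_k(K)=H_*\big(C\{i<0,\ j\ge k\}\big),\qquad R(K)=\sum_{k\in\Z}\dim M_{|k|}(K).$$
Since $M_k(K)$ is the kernel of $v_k$ on homology, its dimension is $h_k$ plus the dimension of the reduced part of $H_*(A^+_k)$. The Euler characteristic of $M_k(K)$ is the $k$-th torsion coefficient of the Alexander polynomial. Therefore $\sum_{k\in\Z}\chi(M_{|k|}(K))$ equals $a_2(K)$, the $z^2$-coefficient of the Conway polynomial.

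\begin{lemma}\label{mirror}
For every knot $K$ we have $R(\mK)=R(K)$.
\end{lemma}

\begin{proof}
The complex of $\mK$ is dual to $C$ with both filtrations reversed. Hence $M_k(\mK)$ is dual to the homology of $C\{i\ge1,\ j\le-k\}$. Multiplication by $U$ identifies this complex with $C\{i\ge0,\ j\le-k-1\}$, which is homotopy equivalent to $C\{i\le-k-1,\ j\ge0\}$ by the symmetry exchanging $i$ and $j$. Multiplication by $U^{-k}$ takes the latter to $C\{i\le-1,\ j\ge k\}$.
\end{proof}

Let $p,q$ be coprime positive integers. There is an affine identification of the spin$^c$ structures on $S^3_{p/q}(K)$ with $\Z/p$ \cite{OSrational}. We write $d_q(i)$ for the correction terms of the lens space obtained by $p/q$-surgery on the unknot, leaving $p$ implicit. Define
\begin{equation}\label{fdef}
f_{K,q}(i)=\max\big\{h_{|\lfloor j/q\rfloor|}(K)\ :\ j\in\Z,\ j\equiv i \pmod p\big\}.
\end{equation}
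For $0\le i<p$ the maximum is attained at $j=i$ or $j=i-p$. We use the following known formulae.

\begin{theorem}\label{known}
Let $K$ be a knot, and let $p,q$ be coprime positive integers.
\begin{itemize}
\item[(a)] \cite[Proposition 1.6]{NiWu} $d(S^3_{p/q}(K),i)=d_q(i)-2f_{K,q}(i)$ for all $i\in\Z/p$.
\item[(b)] \cite{NiZhang,Gainullin} $\dim\HFr(S^3_{p/q}(K))=qR(K)-\sum_{i\in\Z/p}f_{K,q}(i)$.
\item[(c)] \cite{OSrational,Hanselman,BS} There are integers $\hat r\ge0$ and $\hat\nu$, depending only on $K$, such that $\dim\HFh(S^3_{\pm p/q}(K))=q\hat r+|{\pm p}-q\hat\nu|$.
\item[(d)] \cite{BL} The Casson--Walker invariant of $S^3_{p/q}(K)$ is $-\frac12s(q,p)+\frac qp\,a_2(K)$.
\end{itemize}
\end{theorem}

We also need two facts about lens spaces:
\begin{equation}\label{lensfacts}
\sum_{i\in\Z/p}d_q(i)=p\,s(q,p),\qquad\quad d_q(i+q)-d_q(i)=\frac{2i+1-p}{p}\quad(0\le i<p).
\end{equation}
For the first see \cite{Rasmussen,NiWu}. The second follows for $q<p$ from the recursion of \cite[Proposition 4.8]{OSgraded}, which expresses $d_q(i)$, for $0\le i<p+q$, as $(2i+1-p-q)^2/4pq$ plus a term depending only on $i \bmod q$. If $q\ge p$, then $f_{K,q}$ is constant. In that case the labelling plays no role in Theorem \ref{known}(a), and we use the one belonging to the residue of $q$ modulo $p$. Thus \eqref{lensfacts} holds for all $q$. Conjugation of spin$^c$ structures gives $d_q(q-1-i)=d_q(i)$.

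\section{Correction terms of lens spaces}\label{sec:lens}

This section is purely arithmetic. Its goal is the following statement.

\begin{proposition}\label{lens}
Let $p\ge10$, and let $q>q'\ge1$ be coprime to $p$, with $q\ge6$. Let $h_0\ge h_1\ge\cdots$ be non-negative integers, and let $f\colon\Z/p\to\Z$ be defined from them and from $q$ as in \eqref{fdef}. Suppose that there are an affine bijection $\phi$ of $\Z/p$ and a constant $\kappa$ such that
\begin{equation}\label{deq}
d_q(i)-2f(i)=d_{q'}(\phi(i))+\kappa\qquad\text{for all } i\in\Z/p.
\end{equation}
Then $s(q,p)\le s(q',p)$.
\end{proposition}

\begin{example}
The assumption $q>q'$ is essential. For $p=6q+1$, surgery of slope $p/q$ on the right-handed trefoil gives the same lens space as surgery of slope $p/4q$ on the unknot \cite{Moser}. So \eqref{deq} has a solution with $q'=4q$, and here $s(q,p)-s(q',p)=2q/p>0$.
\end{example}

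We keep the hypotheses of Proposition \ref{lens} throughout the section. Write $\phi(i)=ui+c$, let $e$ be the inverse of $u$ modulo $p$, and define $0<b<p$ by $e\equiv bq\pmod p$. Composing $\phi$ with $i\mapsto q'-1-i$ preserves \eqref{deq} and replaces $b$ by $p-b$. As $b$ is coprime to $p$, we may assume that
$$1\le b<p/2.$$
Let $\ell$ be the number of $k\ge0$ with $h_k>\min f$, and put $a=2\ell-1$. Since $f(0)=h_0$, the function $f$ is constant exactly when $a=-1$.

Consider the function on $\Z$ given by
$$F(j)=\max\{h_{|\lfloor j/q\rfloor|}-\min f,\ 0\}.$$
If $\ell\ge1$, its support is an interval of $aq$ integers. This interval misses a residue class on which $f$ is minimal, so it has fewer than $p$ elements. In all cases we conclude that
\begin{equation}\label{fit}
aq<p,\qquad a+b<\frac p6+\frac p2=\frac{2p}{3},\qquad f(i)=\min f+\sum_{j\equiv i}F(j).
\end{equation}

\begin{lemma}\label{set}
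We have $b^2qq'\equiv1\pmod p$. Moreover, there are integers $x_0,\dots,x_{b-1}$ such that
\begin{itemize}
\item[(a)] $x_{t+1}-x_t\equiv bq'\pmod p$ for $0\le t<b-1$;
\item[(b)] the $x_t$ are distinct modulo $b$;
\item[(c)] $\max_t x_t-\min_t x_t=a+b$.
\end{itemize}
\end{lemma}

\begin{proof}
For a function $G$ on $\Z/p$ write $\partial_xG(i)=G(i+x)-G(i)$. By \eqref{lensfacts}, $\partial_1\partial_qd_q(i)$ equals $2/p-2$ if $i\equiv-1$, and $2/p$ otherwise. Summing over $b$ translates gives
$$\partial_1\partial_ed_q(i)=\frac{2b}{p}-2N(i),\qquad N(i)=\#\{0\le t<b: i+tq\equiv-1\}.$$
Define $0<b'<p$ by $u\equiv b'q'$. In the same way,
$$\partial_1\partial_e(d_{q'}\circ\phi)(i)=(\partial_u\partial_1d_{q'})(\phi(i))=\frac{2b'}{p}-2N'(i),$$
where $N'(i)=\#\{0\le t<b':\phi(i)+tq'\equiv-1\}$. Apply $\partial_1\partial_e$ to \eqref{deq}. Since $f$, $N$ and $N'$ take integer values, we obtain $b'=b$ and
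\begin{equation}\label{second}
N'=N+\partial_e\partial_1f.
\end{equation}
In particular $1\equiv eu\equiv b^2qq'$.

Now use the coordinate $n\in\Z/p$ defined by $i=qn-1$, in which a step of $e$ becomes a step of $b$. The function $N$ is the indicator of $\{1-b,\dots,0\}$. The function $N'$ is the indicator of a progression with $b$ terms and common difference $bq'$. For $n\in\Z$ put $g(n)=F(qn)-F(qn-1)$, and
$$E(n)=\mathbf 1_{[1-b,\,0]}(n)+g(n+b)-g(n).$$
The function $F$ jumps only between $qn-1$ and $qn$. So \eqref{fit} and \eqref{second} show that $N'$ is obtained by summing $E$ over residue classes modulo $p$.

If $\ell=0$, then $g=0$. If $\ell\ge1$, then $g$ is supported in $[1-\ell,\ell]$, with $g(1-\ell)>0$ and $g(\ell)<0$. In both cases $E$ is supported in $[1-\ell-b,\ell]$ and is nonzero at both ends. This interval has length $a+b<p$, so it embeds in $\Z/p$. Hence $E$ is the indicator of a set of $b$ integers, which can be ordered so as to satisfy (a) and (c). Finally, the sum of $E$ over any residue class modulo $b$ telescopes to $1$, which proves (b).
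\end{proof}

The next lemma says that the progression does not wrap around $\Z/p$.

\begin{lemma}\label{progression}
If $b\ge2$, then there are an integer $w\ge1$ and a sign $\ve=\pm1$ such that
$$(b-1)w=a+b,\qquad \gcd(b,w)=1,\qquad bq'\equiv\ve w\pmod p.$$
\end{lemma}

\begin{proof}
By Lemma \ref{set}, it is enough to show that the differences $x_{t+1}-x_t$ are all equal. Let $0<v<p$ be the residue of $bq'$. Each difference is $v$ or $v-p$. Suppose that both values occur, so that $b\ge3$ and both $v$ and $p-v$ are at most $a+b$.

If two consecutive differences were equal, one of $v$ and $p-v$ would be at most $(a+b)/2$. Then $p\le\frac32(a+b)$, contrary to \eqref{fit}. So the differences alternate. Put $\omega=v-p/2$, which satisfies $|\omega|\ge\frac12$ because $v$ is coprime to $p$. For some sign $\eta$ we then have
$$x_t=x_0+t\omega\quad(t\text{ even}),\qquad x_t=x_0+t\omega+\eta p/2\quad(t\text{ odd}).$$
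If $\eta\omega>0$, compare $x_0$ with the last term of odd index. If $\eta\omega<0$, compare $x_1$ with the last term of even index. In either case the two terms differ by at least $p/2+(b-3)/2$. Lemma \ref{set}(c) gives $p\le2a+b+3$, and as $b<p/2$ we get $p<4a+6$. Together with $p>6a$ this forces $a\le1$, and so $p<10$. This is a contradiction.
\end{proof}

\begin{lemma}\label{three}
Suppose that $a\ge1$ and $b\ge2$. Write
\begin{equation}\label{yz}
bwq=zp+\ve,\qquad bq'=yp+\ve w.
\end{equation}
Then $y$ and $z$ are integers, and either $\{b,w\}=\{2,3\}$ and $z=5$, or $(b,w,y,z)=(5,2,1,3)$.
\end{lemma}

\begin{proof}
Integrality follows from $bq'\equiv\ve w$ and $b^2qq'\equiv1$. Note that $z$ is coprime to $bw$, and that $w\ge2$ because $(b-1)w=a+b>b-1$. As $w\le a+b<p$, we have $y\ge0$. The value $y=0$ would make $b$ divide $w$, so $y\ge1$.

We claim that $a\le b$. Indeed, $p-w\le bq'<bq<bp/a$, so $(a-b)p<aw$. If $a>b$, then $p>6a$ gives $6(a-b)<w$. Substituting $a-b=(b-1)w-2b$, we find
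$$(6b-7)w<12b.$$
For $b=2$ this gives $w\le4$, and for $b\ge3$ it gives $w=2$, since $\gcd(b,w)=1$. In each case $(b-1)w-2b\le0$, which contradicts $a>b$. This proves the claim.

Thus $(b-1)w\le2b$. It follows that either $w=2$ and $b\ge3$ is odd, or $(b,w)=(2,3)$. From $q'\le q-1$ and \eqref{yz} we get
$$(z-yw)p\ge bw+\ve(w^2-1)\ge-2.$$
Hence $z\ge yw$, and $z>yw$ because $z$ is coprime to $w$. In particular $z\ge3$. On the other hand, $z(aq+1)\le zp\le bwq+1$, so
$$za<bw.$$
If $bw=6$, the only possibility is $z=5$. Otherwise $w=2$, $b\ge5$ and $a=b-2$, and $z(b-2)<2b$ leaves only $b=5$ and $z=3$. Then $z>2y$ gives $y=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lens}]
If $b=1$, then $qq'\equiv1\pmod p$, so $s(q,p)=s(q',p)$. If $b\ge2$ and $a=-1$, then Lemma \ref{progression} gives $w=1$. Thus $bq'\equiv\ve\equiv bq$, so $q\equiv q'$ and again the two sums are equal.

We may therefore assume that we are in the situation of Lemma \ref{three}. The equations \eqref{yz} give
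\begin{align*}
s(q,p)&=\ve\,s(bw,1;p), & s(1,p;bw)&=-\ve\,s(z,bw),\\
s(q',p)&=\ve\,s(w,b;p), & s(p,w;b)&=-\ve\,s(y,b).
\end{align*}
Apply \eqref{recip} to the triples $(bw,1,p)$ and $(w,b,p)$, and subtract. The result is
$$12\big(s(q,p)-s(q',p)\big)=\ve\,\frac{(b^2-1)(w^2-1)}{bwp}+12\,s(z,bw)-12\,s(y,b)+12\ve\,s(b,p;w).$$

Suppose that $\{b,w\}=\{2,3\}$ and $z=5$. Then $12\,s(5,6)=-\frac{10}{3}$. By \eqref{dedbound}, the last two terms contribute at most $\frac23$ together. So the right-hand side is at most $\frac4p-\frac{10}3+\frac23<0$.

Suppose that $(b,w,y,z)=(5,2,1,3)$. Then $s(3,10)=0$ because $3^2\equiv-1\pmod{10}$, while $12\,s(1,5)=\frac{12}5$ and the last term vanishes. So the right-hand side is at most $\frac{36}{5p}-\frac{12}5<0$.
\end{proof}

\section{Floer homology and chirally cosmetic surgery}\label{sec:proof}

Suppose that $S^3_r(K)\cong-S^3_{r'}(K)$ with $r>0>r'$. Comparing first homology groups, we can write $r=p/q$ and $r'=-p/q'$, with $p,q,q'>0$ and both fractions in lowest terms. Reversing the orientation of a surgery mirrors the knot and negates the slope, so
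\begin{equation}\label{setup}
S^3_{p/q}(K)\cong S^3_{p/q'}(\mK).
\end{equation}
This is symmetric in $(K,q)$ and $(\mK,q')$. If $r\ne-r'$, we may therefore assume that $q>q'$. Theorems \ref{main} and \ref{allknots} are both contained in the following statement.

\begin{theorem}\label{technical}
Let $K$ be a nontrivial knot satisfying \eqref{setup} with $q>q'\ge1$. Then:
\begin{itemize}
\item[(a)] $q'\ge2$, $q\ge6$ and $p>q'$;
\item[(b)] $\nu^+(K)>0$ and $\nu^+(\mK)>0$;
\item[(c)] $R(K)=a_2(K)$; equivalently, every $M_k(K)$ is supported in even degree.
\end{itemize}
\end{theorem}

In the next three lemmas we assume the hypotheses of Theorem \ref{technical}. We abbreviate
$$m=q-q',\qquad R=R(K),\qquad f=f_{K,q},\qquad \bar f=f_{\mK,q'}.$$

\begin{lemma}\label{mass}
We have
$$mR=\sum_{i\in\Z/p}f(i)-\sum_{i\in\Z/p}\bar f(i)=\frac p2\big(s(q,p)-s(q',p)\big).$$
\end{lemma}

\begin{proof}
The two sides of \eqref{setup} have reduced Floer homology of the same dimension. By Theorem \ref{known}(b) and Lemma \ref{mirror}, this says that $qR-\sum f=q'R-\sum\bar f$. They also have the same sum of correction terms. By Theorem \ref{known}(a) and \eqref{lensfacts}, this says that $p\,s(q,p)-2\sum f=p\,s(q',p)-2\sum\bar f$.
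\end{proof}

\begin{lemma}\label{lower}
We have $mR\ge\min\{p,q\}$. In particular, $s(q,p)>s(q',p)$.
\end{lemma}

\begin{proof}
Theorem \ref{known}(c), applied to the slopes $p/q$ and $-p/q'$, gives
$$m\hat r=|p+q'\hat\nu|-|p-q\hat\nu|.$$
If $\hat\nu\le0$, the right-hand side is at most $-m|\hat\nu|$, so $\hat r=\hat\nu=0$. Then $K$ and $\mK$ are both L-space knots. This is impossible for a nontrivial knot, since $\tau$ equals the genus on L-space knots \cite{OSlens} and changes sign under mirroring. Hence $\hat\nu\ge1$, and
$$m(\hat r+\hat\nu)=p+q\hat\nu-|p-q\hat\nu|=2\min\{p,q\hat\nu\}.$$
On the other hand, Theorem \ref{known}(b),(c) and Lemma \ref{mirror} give
$$\hat r+\hat\nu+1=\dim\HFh(S^3_1(\mK))\le1+2\dim\HFr(S^3_1(\mK))\le1+2R.$$
Thus $mR\ge\min\{p,q\hat\nu\}\ge\min\{p,q\}$. The last assertion follows from Lemma \ref{mass}.
\end{proof}

\begin{lemma}\label{large}
We have $q\ge6$ and $p\ge10$.
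\end{lemma}

\begin{proof}
Put $\Delta=12\big(s(q,p)-s(q',p)\big)$. Lemmas \ref{mass} and \ref{lower} and the bound \eqref{dedbound} give
\begin{equation}\label{sandwich}
24\min\{p,q\}\le p\Delta\le2(p-1)(p-2).
\end{equation}
If $q\ge p$, this forces $p\ge15$, and we are done.

Let $q<p$, and put $T=12\big(s(p,q')-s(p,q)\big)$. By Dedekind reciprocity,
$$24q\le p\Delta=pT-\frac{mp^2}{qq'}+m-\frac{m}{qq'}<\frac{T^2qq'}{4m}+q,$$
where we have maximized the quadratic in $p$ and used $m<q$. Hence $T^2q'>92$. If $q\le5$, then $q'\le4$, and \eqref{dedbound} gives $|T|\le\frac{12}5+\frac32<4$, so $T^2q'<64$. Therefore $q\ge6$. Now \eqref{sandwich} gives $(p-1)(p-2)\ge72$, that is, $p\ge10$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{technical}]
The homeomorphism \eqref{setup} induces an affine bijection of spin$^c$ structures that preserves correction terms. By Theorem \ref{known}(a), there is an affine bijection $\phi$ of $\Z/p$ with
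$$d_q(i)-2f(i)=d_{q'}(\phi(i))-2\bar f(\phi(i))\qquad\text{for all } i.$$
If $\bar f$ were constant, Proposition \ref{lens} would apply by Lemma \ref{large}. It would give $s(q,p)\le s(q',p)$, contradicting Lemma \ref{lower}. So $\bar f$ is not constant.

It follows that $h_0(\mK)>0$, and also that $p>q'$, since $\bar f$ is constant when $p\le q'$. Lemmas \ref{mass} and \ref{lower} show that $\sum f>0$, so $h_0(K)>0$ as well. This proves (b). If $q'=1$, then $s(q,p)\le s(q',p)$ by \eqref{dedbound}, again contradicting Lemma \ref{lower}. With Lemma \ref{large}, this proves (a).

Finally, $a_2(\mK)=a_2(K)$, so Theorem \ref{known}(d) gives $m\,a_2(K)=\frac p2\big(s(q,p)-s(q',p)\big)$. Comparison with Lemma \ref{mass} yields $R=a_2(K)$. These two numbers are the total dimension and the total Euler characteristic of the groups $M_{|k|}(K)$, which proves (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{unoriented}]
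Neither slope is $\infty$, by the theorem of Gordon and Luecke \cite{GL}. Neither is $0$, by first homology. No surgery on $K$ along a finite slope is an L-space, so $r$ and $r'$ have opposite signs by \cite{OSrational}.

If the homeomorphism preserves orientation, then $r=-r'$ and $\tau(K)=0$ by \cite[Theorem 1.2]{NiWu}. Moreover $V_K''(1)=V_K'''(1)=0$ by \cite{IW}, so $v_3(K)=0$.

If it reverses orientation, then $r=-r'$ by Theorem \ref{main}, and \eqref{setup} holds with $q=q'$. Summing correction terms gives $\sum f_{K,q}=\sum f_{\mK,q}$. One of these sums is zero by hypothesis, so $\nu^+(K)=\nu^+(\mK)=0$. Since $\tau\le\nu^+$ \cite{HomWu} and $\tau(\mK)=-\tau(K)$, we get $\tau(K)=0$. Lastly, Ito \cite{ItoLMO} proved that a knot with a chirally cosmetic pair $\pm r$ has $v_3(K)=0$.
\end{proof}

\section{Examples of alternating knots}\label{sec:alt}

Let $\sigma$ denote the signature. Hom and Wu \cite{HomWu} showed that a quasi-alternating knot has $\nu^+(K)=\max\{0,-\sigma(K)/2\}$. So Theorem \ref{main} applies to every nontrivial quasi-alternating knot. For alternating knots the L-space case is also understood, and we obtain the following.

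\begin{corollary}\label{alternating}
Let $K$ be a nontrivial alternating knot that is not a $(2,n)$-torus knot. If surgeries on $K$ along distinct slopes $r,r'$ are homeomorphic, then $r=-r'$ and $\sigma(K)=v_3(K)=0$.
\end{corollary}

\begin{proof}
A nontrivial alternating knot with a nontrivial L-space surgery is a $(2,n)$-torus knot \cite{OSlens}, and an alternating knot has $\tau=-\sigma/2$ \cite{OSfour}. Now apply Corollary \ref{unoriented}.
\end{proof}

Both exceptions in the statement are needed. The $(2,n)$-torus knots have the pairs of \cite{Mathieu,Rong}, and the figure-eight knot has the pairs $\pm r$.

\begin{example}
Two-bridge knots are alternating. For the knot with Conway form $C(2b_1,2c_1,\dots,2b_m,2c_m)$, Ichihara and Wu \cite{IW} computed
$$v_3=\frac12\Bigg(\sum_{k=1}^m c_k\Big(\sum_{i=1}^k b_i\Big)^2-\sum_{i=1}^m b_i\Big(\sum_{k=i}^m c_k\Big)^2\Bigg),$$
and they excluded purely cosmetic surgery when this number is nonzero. By Corollary \ref{alternating}, the same condition makes all surgeries on the knot distinct as unoriented manifolds, unless it is a torus knot.
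\end{example}

\section{Examples of positive knots and Whitehead doubles}\label{sec:pos}

Changing a negative crossing to a positive one does not decrease $\nu^+$ \cite{BCG}. Hence $\nu^+(\mK)=0$ whenever $K$ can be unknotted by changing positive crossings to negative ones. Up to mirror image, this covers every knot of unknotting number one. It also covers every knot with a positive diagram.

\begin{corollary}\label{positive}
Let $K$ be a nontrivial positive knot that is not an L-space knot. Then surgeries on $K$ along distinct slopes are never homeomorphic. In particular, this holds for every non-fibered positive knot.
\end{corollary}

\begin{proof}
For a positive knot, $\tau(K)$ equals the genus \cite{Livingston}. So $\tau(K)>0$, and $\mK$ is not an L-space knot. Corollary \ref{unoriented} gives the first assertion. The second follows because L-space knots are fibered \cite{Ni}.
\end{proof}

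Let $D_+(K,n)$ be the Whitehead double of $K$ with a positive clasp and $n$ twists. A crossing change at the clasp unknots it, so it satisfies the hypothesis on $\nu^+$.

\begin{corollary}
Let $K$ be a nontrivial knot. If $n<2\tau(K)$ or $n^2-n\ne4a_2(K)$, then surgeries on $D_+(K,n)$ along distinct slopes are never homeomorphic.
\end{corollary}

\begin{proof}
The double is a satellite knot of genus one. It is therefore neither a trefoil nor the figure-eight knot, so it is not fibered, and neither it nor its mirror image is an L-space knot. Hedden \cite{Hedden} showed that $\tau(D_+(K,n))=1$ for $n<2\tau(K)$. By \cite{IW} we have $v_3(D_+(K,n))=\frac12(n^2-n)-2a_2(K)$. In either case Corollary \ref{unoriented} applies.
\end{proof}

\begin{remark}
Part of the last corollary overlaps with the results on Whitehead doubles in \cite{Var}.
\end{remark}

\end{document}
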